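\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\dd}{{\rm d}}
\begin{document}

\begin{center}
{\LARGE Signature change, the real lapse integral,\\ and the Bunch--Davies state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dynamical signature change in models of loop quantum gravity is known to make the action of tensor modes real near the initial point of a no-boundary instanton. A real action does not suppress perturbations, however, and their late-time state has remained undetermined. This article follows the modes through signature change to an arbitrary final size and performs the lapse integral along the real axis. As the holonomy length goes to zero, the integral converges to the classical one taken on the damped side of its branch cut, for any spatial curvature. If there is no curvature barrier, the semiclassical limit is the Bunch--Davies state. This limit holds in the sense of distributions for any finite set of modes, at finite holonomy length and with an explicit rate. No boundary term or initial state is added. If a barrier extends to zero size, the complex tunneling saddle is shown to remain unstable.
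\end{abstract}

\section{Introduction}

The no-boundary and tunneling proposals \cite{HH,Vilenkin} aim to explain both an expanding universe and the smallness of its perturbations. In the Lorentzian path integral \cite{LQC}, general relativity fails at the second task. Histories that start at zero size give an inverse Gaussian for tensor modes, in closed models \cite{NoSmooth,NoRescue} as well as flat ones \cite{Incomplete}. In the flat case, this has been taken to show that inflation cannot account for its own Bunch--Davies state.

Damped perturbations can be recovered by changing the boundary data. One may fix an initial momentum \cite{Damped}, or impose a Robin condition on the background \cite{Robin} or on the modes \cite{VY}. Stable saddles also contribute to transitions between universes of finite size if a scalar field is displaced far enough, but not in the limit of zero initial size \cite{HKY}. If the boundary data are kept, the trans-Planckian dispersion relations studied in \cite{MMN} do not remove the problem.

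Bojowald and Brahma \cite{Rescue,BB} found a different mechanism in models of loop quantum gravity. Holonomy modifications make off-shell instantons Euclidean near their initial point, even at sub-Planckian density. From the small-time form of the mode equation they obtained an action that is real and has no branch cut at real lapse. This result leaves three questions open. The modes have yet to be taken through signature change into the Lorentzian phase. A real action gives a pure phase, which is not a normalizable state. Finally, the lapse integral has not been performed. Accordingly, it was objected in \cite{MMN} that the mechanism does not ensure infrared stability.

Here we address these questions in the model of \cite{BB}. Our main results are that (i) the mode action of the entire instanton is real, with isolated poles in place of the branch cut; (ii) for small holonomy length, integration through these poles selects the side of the classical cut on which modes are strictly damped; and (iii) in the absence of a curvature barrier, the semiclassical limit of the lapse integral is the Bunch--Davies state. The precise forms of (ii) and (iii) are (\ref{Main1}) and (\ref{Main2}). The latter covers flat models for any sub-Planckian $\Lambda>0$, where it reverses the conclusion of \cite{Incomplete}, and closed models whose barrier is removed by inverse-triad corrections. Appendix~\ref{a:barrier} shows that no analogous statement holds at the tunneling saddle of a model with the classical barrier.

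The principle behind (ii) and (iii) is that an average over reflecting boundary conditions acts as an absorbing one. It is known for the inverse-square potential \cite{Radin} and in statistical scattering theory \cite{MPS}. We will show that signature change provides the reflection, and that the lapse integral carries out the average.

\section{The branch cut in the Lorentzian path integral}
\label{s:classical}

We first recall the classical calculation \cite{NoRescue,Incomplete}. Let $q=a^2$ and $N=M/\sqrt q$ with constant $M>0$. Off-shell instantons solve $\ddot q=\frac23\Lambda M^2$ with $q(0)=0$ and $q(1)=q_1$. We label them by
\begin{equation}
 u=\frac{\dot q(0)}{2M}=\frac{q_1-\Lambda M^2/3}{2M}\,,
\end{equation}
which decreases with $M$. A tensor mode has wave number $k>0$, with $k^2=\ell(\ell+2)$ on the sphere. In terms of its final amplitude $h$, suitably normalized, it contributes $\exp(iRh^2/2\hbar)$ to the integrand. It is damped if ${\rm Im}R>0$.

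For $u>k$, finiteness of the action selects one solution, and
\begin{equation}
 R=-\frac{k^2q_1}{\sqrt{u^2+\Lambda q_1/3}+\sqrt{u^2-k^2}}\,.
\end{equation}
For $0<u<k$ there is a branch cut, with boundary values
\begin{equation}\label{Rpm}
 R_\pm=-\frac{k^2q_1}{\sqrt{u^2+\Lambda q_1/3}\pm i\sqrt{k^2-u^2}}\,.
\end{equation}
The relevant Lefschetz thimble lies in the upper half of the $M$-plane. Reaching it requires the boundary value $R_-$, which has ${\rm Im}R_-<0$.

On the cut itself, both classical solutions oscillate infinitely often as $q\to0$, and regularity does not define an integrand. We will see that signature change does define one. There is then no side left to choose, and the real integral can be evaluated as it stands.

\section{Lapse integration in models of loop quantum gravity}

We take the off-shell equations of \cite{BB} as the definition of the model. We use the holonomy scaling $x=-1/2$ for which stability was analyzed there, set $\ell_0=1$, and let $\Lambda$ be the only source, so that $g=1$. As in \cite{BB}, perturbations enter through their classical quadratic action, without back-reaction on the instanton.

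\subsection{Off-shell instantons}

\subsubsection{Background dynamics}

The loop effects are a holonomy length $\delta>0$ and an inverse-triad function $\kappa(q)$ that replaces the spatial curvature. We assume that $\kappa$ is smooth on $[0,q_1]$, independent of $\delta$, and such that $\kappa(0)=0$. Define
\begin{equation}
 s=\delta^2\left(\frac\Lambda3-\frac\kappa q\right),\quad
 W=\frac{qs(1-s)}{\delta^2}\,,\quad \beta_0=1-2s\,,\quad
 \Delta=1-2\delta^2\left(\frac\Lambda3-\kappa_q\right),
\end{equation}
where a subscript $q$ denotes a derivative. We restrict to $\delta\le\delta_0$, with $\delta_0$ small enough for $\Delta>0$ on $[0,q_1]$. This is our condition of sub-Planckian curvature. Because $\Delta=(q\beta_0)_q$, it implies $\beta_0>0$. We write $b=\beta_0(0)=\Delta(0)$ and $A=W_q(0)$.

The modified Friedmann equation is $\dot q^2=4M^2W$, and off-shell instantons solve its derivative, $\ddot q=2M^2W_q$. The two equations follow by varying $M$ and $q$ in\footnote{For $\kappa=q$, this action reproduces the terms in $M^{-1}$ and $M$ given in Appendix~B of \cite{BB}. The coefficient of $M^3$ differs at order $\delta^4$. We use (\ref{S0}) because its stationary points obey the modified Friedmann equation exactly.}
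\begin{equation}\label{S0}
 S_0=-3{\cal V}\int_0^1\left(\frac{\dot q^2}{4M}+MW\right)\dd t\,,
\end{equation}
where ${\cal V}$ is the coordinate volume divided by $8\pi G$. Expanding instantons are again labeled by $u=\dot q(0)/2M>0$, now with $u^2>\max(-W)$. They satisfy
\begin{equation}\label{first}
 \frac{\dot q}{2M}=p:=\sqrt{W+u^2}\,,\qquad
 M(u)=\int_0^{q_1}\frac{\dd q}{2p}\,,\qquad
 \frac{\dd S_0}{\dd M}=3{\cal V}u^2\,.
\end{equation}
We integrate over these instantons. Solutions with $\dot q(0)<0$ pass through negative $q$ and are excluded, as they are in \cite{Rescue}; see also \cite{Jia}.

We call a model {\em barrier-free} if
\begin{equation}\label{free}
 \frac\Lambda3>\frac{\kappa(q)}q\qquad\mbox{for }0\le q\le q_1\,.
\end{equation}
Examples are the flat torus with $\Lambda>0$, and the solvable model $\kappa=\kappa_0q$ of \cite{BB} with $\Lambda>3\kappa_0$. Another one is the closed model with $\kappa=q^2/(q^2+q_*^2)$ and $3/(2q_*)<\Lambda<3/(2\delta_0^2)$.

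Under (\ref{free}), $W/q$ is bounded below by a positive constant, and $u$ takes all positive values. Near $q=0$ we may invert $W$ and write $\dd q/\dd W=j(W)$. The range $W\le W_0$ then contributes $\int_u^{\sqrt{W_0+u^2}}j(p^2-u^2)\dd p$ to $M$. Hence $M(u)$ is smooth up to $u=0$, where $\dd M/\dd u=-1/A$. For small $u$,
\begin{equation}\label{cubic}
 S_0=S_0|_{u=0}-\frac{\cal V}{A}u^3+O(u^4)\,,\qquad
 \frac{\dd^2S_0}{\dd u^2}\le-cu\,.
\end{equation}
Throughout, $c$ and $C$ denote positive constants independent of $\delta$ and $\hbar$.

\subsubsection{Signature function}

The effective line element is $-\beta N^2\dd t^2+q\,\dd\Omega^2$, with the off-shell function \cite{BB}
\begin{equation}
 \beta=\frac{1-\delta^2M^{-2}\left(\ddot q+\dot q^2/2q\right)}{\Delta}\,.
\end{equation}
It can be evaluated without a small-$t$ approximation. By (\ref{first}), the numerator equals $1-2\delta^2(W_q+W/q)-2\delta^2u^2/q$. Moreover,
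\[
 1-2\delta^2(W_q+W/q)=(1-2s)^2-2qs_q(1-2s)=\beta_0\Delta\,.
\]
Along the whole instanton, therefore,
\begin{equation}\label{beta}
 \beta=\beta_0(q)-\frac{2\delta^2u^2}{q\Delta(q)}\,.
\end{equation}
The first term is the on-shell value. The second is proportional to the violation $u^2$ of the Friedmann equation, and makes every off-shell instanton Euclidean near $q=0$.

\subsection{Tensor modes}

\subsubsection{Passage through signature change}

Tensor modes obey $h''+(q'/q-\beta'/\beta)h'+\beta k^2h=0$ \cite{Cailleteau}. Primes refer to conformal time, $\dd\eta=\dd q/(2qp)$. Following \cite{BB}, we use this equation for curved slices too. It is singular at $\beta=0$, but its canonical form is not. With $\tau=Mt$,
\begin{equation}\label{system}
 \frac{\dd h}{\dd\tau}=\frac{\beta\Pi}{q^2}\,,\qquad
 \frac{\dd\Pi}{\dd\tau}=-k^2h\,.
\end{equation}
The action of a solution is
\begin{equation}\label{Sk}
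 S_k=\frac12\int\left(\frac{\beta\Pi^2}{q^2}-k^2h^2\right)\dd\tau
 =\frac12\,h\Pi\Big|_{q=0}^{q_1}\,.
\end{equation}

In $\dd^2\Pi/\dd\tau^2=-k^2\beta q^{-2}\Pi$, the coefficient of $\Pi$ behaves like a positive multiple of $\tau^{-3}$ at small $\tau$. The Liouville--Green theorem \cite[Ch.~6]{Olver} gives solutions asymptotic to $\tau^{3/4}\exp(\pm\alpha/\sqrt\tau)$ with $\alpha>0$. Both terms in the integrand of (\ref{Sk}) are negative there, so only the decaying solution has finite action. This is the regular mode of \cite{BB}. It can be chosen real, and since $\dd(h\Pi)/\dd\tau=\beta\Pi^2/q^2-k^2h^2$, it satisfies
\begin{equation}\label{quadrant}
 h\Pi<0\qquad\mbox{throughout the initial phase with }\beta<0\,.
\end{equation}

The regular system (\ref{system}) continues this mode uniquely to $q_1$, where
\begin{equation}
 S_k=\frac12Rh^2\,,\qquad R=\frac{\Pi}{h}\bigg|_{q_1}\,.
\end{equation}
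The Liouville--Green iteration converges locally uniformly for complex $u$ near the real range, so the mode is analytic in $u$. For large $u$ the instanton is Euclidean up to $q_1$, and (\ref{quadrant}) shows that $h(q_1)$ does not vanish identically. Thus $R$ is real and meromorphic along the entire range of real lapses, for every $k$ and $q_1$. This is result (i).

For $d$ modes with wave numbers $k_1,\ldots,k_d$, the wave function is
\begin{equation}\label{Psi}
 \Psi(h)=\int\dd M\,\mu(M)\exp\left(\frac i\hbar\Bigl(S_0+\frac12\sum_jR_jh_j^2\Bigr)\right).
\end{equation}
The background prefactor is $\mu=M^{-1/2}$ if $W$ is linear \cite{LQC}. In general we allow an additional $C^1$ factor, bounded away from zero and with bounds uniform in $\delta$. The exponential has unit modulus except at isolated points, so (\ref{Psi}) converges absolutely on any bounded range of $M$. Under (\ref{free}), the whole range is bounded. We will write $\mu\,|\dd M|=f(u)\dd u$.

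It is useful to have a form of (\ref{system}) without first derivatives. Setting
\begin{equation}\label{hw}
 \Pi=\sqrt q\,w\,,\qquad h=-\frac{w'+pw}{k^2\sqrt q}
\end{equation}
and using $p'=qW_q$, we find
\begin{equation}\label{w}
 w''+(k^2\beta-U)w=0\,,\qquad U=u^2+W-qW_q=u^2+O(q^2)\,.
\end{equation}
Signature change is now an ordinary turning point, at which the mode is reflected; compare \cite{BM}. For a complex solution of (\ref{w}),
\begin{equation}\label{ImR}
 {\rm Im}\frac\Pi h=\frac{k^2q\,{\rm Im}(\bar ww')}{|w'+pw|^2}\,,
\end{equation}
and ${\rm Im}(\bar ww')$ is conserved.

\subsubsection{Poles}
\label{s:poles}

In barrier-free models we can control the motion of $R$. Write $h=r\cos\vartheta$ and $\Pi=-r\sin\vartheta$, with $\vartheta$ continuous and initially in $(0,\pi/2)$. Then $R=-\tan\vartheta$ at $q_1$. We differentiate $\Pi\partial_uh-h\partial_u\Pi$ by $q$, use (\ref{system}) and integrate:
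\begin{equation}\label{mono}
 r^2\partial_u\vartheta\big|_{q_1}=\frac12\int_0^{q_1}\left(k^2h^2\,\partial_u\frac1p+\frac{\Pi^2}{q^2}\,\partial_u\frac\beta p\right)\dd q<0\,.
\end{equation}
There is no term from $q=0$ because the mode decays exponentially. The sign follows from (\ref{beta}), since $1/p$ decreases and $u^2/p$ increases with $u$ if $W\ge0$.

As a function of $q$, the angle $\vartheta$ crosses multiples of $\pi$ only upward, at the zeros of $w$. It is therefore positive. For small $u$, (\ref{quadrant}) excludes zeros at $q\le\delta^2u^2/b^2$. The rest of the instanton has conformal duration $O(L/u)$, where
\begin{equation}
 L=1+\log(\delta_0/\delta)\,.
\end{equation}
Since $k^2\beta-U\le C$, Sturm's comparison theorem allows $O(L/u)$ zeros. Together with (\ref{mono}), this bounds the total variation for small $u_1$:
\begin{equation}\label{var}
 \int_{u_1}^\infty|\partial_u\vartheta(q_1)|\,\dd u\le\frac{CL}{u_1}\,.
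\end{equation}

Equation (\ref{mono}) also explains why the classical contour argument no longer applies. Each pole of $R$ in the $M$-plane is simple with positive residue. Near it, $\exp(iRh^2/2\hbar)$ is bounded below the real axis and unbounded above. The real contour can be indented downward at a pole, but it cannot be lifted upward across it.

\subsection{Stability}

\subsubsection{Selection of the damped side}

We first let $\delta\to0$ at fixed $\hbar$, without assuming (\ref{free}). At $\delta=0$, (\ref{w}) has a unique solution with
\begin{equation}
 w_+\sim q^{i\nu/2}\quad(q\to0)\,,\qquad \nu=\sqrt{k^2/u^2-1}\,,
\end{equation}
where $\nu>0$ for $u<k$ and $i\nu>0$ for $u>k$. Let $(h_+,\Pi_+)$ be its data at $q_1$, and $R_+=\Pi_+/h_+$. For $u>k$, this is the real classical result. (It is finite except at isolated $u$, because $h_+$ is analytic in $u$ and $w_+'/w_+>0$ for large $u$.) For $u<k$, (\ref{ImR}) gives
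\begin{equation}\label{damped}
 {\rm Im}R_+=\frac{k^2q_1\sqrt{k^2-u^2}}{|w_+'+pw_+|^2}>0\,.
\end{equation}

{\em Suppose that $f$ converges in $L^1(\dd u)$ as $\delta\to0$, as it does for $\mu=M^{-1/2}$ on any bounded range of $M$. Then, for every $h\in{\mathbb R}^d$,}
\begin{equation}\label{Main1}
 \lim_{\delta\to0}\Psi(h)=\int\dd M\,\mu\exp\left(\frac i\hbar\Bigl(S_0+\frac12\sum_jR_{j,+}h_j^2\Bigr)\right)\bigg|_{\delta=0}\,.
\end{equation}

To derive this result, we begin with a single mode at fixed $u\ne k$. Choose the origin of $\eta$ such that $q=e^{2u\eta}(1+O(q))$, and let $\zeta=\sqrt{2/b}\,k\delta e^{-u\eta}$. By (\ref{beta}), equation (\ref{w}) becomes
\begin{equation}\label{Bessel}
 (\zeta\partial_\zeta)^2w=\left(\zeta^2-\nu^2+O(\delta^2)+O(q)\right)w\,.
\end{equation}
Fix a small $\zeta_0$. On $\zeta\ge\zeta_0$, both remainders are uniformly $O(\delta^2)$. Their effect on the decaying solution is controlled by $\delta^2\int_{\zeta_0}^\infty\zeta^{-2}\dd\zeta$ in its Volterra equation. The normalized regular mode thus converges to $K_{i\nu}(\zeta)$, together with its derivative.

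From $\zeta_0$ to $q_1$, we regard (\ref{w}) as a first-order system for $(w,w')$ in the variable $q$. Its coefficients differ from those at $\delta=0$ by $O(\delta^2/q+\delta^2/q^2)$, which integrates to $O(\delta^2L+\zeta_0^2)$. If $u<k$, the solutions at $\delta=0$ are bounded, and
\[
 K_{i\nu}(\zeta)={\rm Re}\left(\Gamma(i\nu)(\zeta/2)^{-i\nu}\right)+O(\zeta^2)\,.
\]
We apply Gronwall's inequality, let $\delta\to0$ and then $\zeta_0\to0$, and obtain
\begin{equation}\label{standing}
 (h,\Pi)|_{q_1}={\rm Re}\left(\Gamma(i\nu)(k\delta/\sqrt2)^{-i\nu}(h_+,\Pi_+)\right)+o(1)\,.
\end{equation}
If $u>k$, the small-$\zeta$ form of $K_{i\nu}$ is proportional to $q^{|\nu|/2}$, the solution that grows fastest with $q$. The same estimate applies after division by this factor, and shows that $R\to R_+$.

Now partition the $u$-axis at the points $k_j$ and work on one of the intervals. Modes with $k_j<u$ give factors of unit modulus that converge almost everywhere. We absorb them in $f$, along with $e^{iS_0/\hbar}$, and replace $f$ by its $L^1$ limit. For each remaining mode, the leading term in (\ref{standing}) has $\Pi/h$ equal to
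\begin{equation}\label{Moebius}
 {\cal R}(\rho)=\frac{\Pi_++\rho\bar\Pi_+}{h_++\rho\bar h_+}\,,\qquad
 \rho=e^{i\gamma(u)}\delta^{2i\nu(u)}\,,
\end{equation}
with real $\gamma$ independent of $\delta$. This M\"obius map is real on the unit circle and has ${\cal R}(0)=R_+$. By (\ref{damped}), it maps the unit disk onto the upper half-plane. Therefore
\[
 F(u,\rho)=\exp\Bigl(\frac i{2\hbar}\sum_j{\cal R}_j(\rho_j)h_j^2\Bigr)=\sum_{n_j\ge0}F_n(u)\prod_j\rho_j^{n_j}
\]
is holomorphic and bounded by one in the polydisk, and $|F_n|\le1$.

For $0<\lambda<1$, the series of $F(u,\lambda\rho)$ converges absolutely on the torus. A term with $n\ne0$ has the phase $2\log\delta\sum_jn_j\nu_j(u)$, and $\sum_jn_j\nu_j$ has a strictly negative derivative. The Riemann--Lebesgue lemma implies
\begin{equation}\label{average}
 \lim_{\delta\to0}\int fF(u,\lambda\rho)\,\dd u=\int fF(u,0)\,\dd u\,.
\end{equation}

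It remains to compare $F(u,\lambda\rho)$ with the exact integrand. The only boundary discontinuities of $F$ are at the poles $\rho_j^\infty=-h_{j,+}/\bar h_{j,+}$. The Riemann--Lebesgue lemma, applied to the powers of $\rho_j/\rho_j^\infty$, shows that this ratio becomes equidistributed on the circle for the measure $|f|\dd u$. The set on which some $\rho_j$ lies within $\epsilon$ of its pole therefore has limiting measure $O(\epsilon)$. Outside this set, the exact integrand approaches $F(u,\rho)$ by (\ref{standing}), and $F(u,\lambda\rho)\to F(u,\rho)$ for $\lambda\to1$ uniformly in $\rho$ at each $u$. All these functions are bounded by one. Dominated convergence, with $\delta\to0$, $\lambda\to1$ and $\epsilon\to0$ in this order, turns (\ref{average}) into (\ref{Main1}).

For $\kappa=0$, the function $R_+$ is the one in (\ref{Rpm}). The same limit results if $\beta$ is evaluated on the classical closed instantons of Section~\ref{s:classical}. In that case (\ref{beta}) changes only by $O(\delta^2)$, and the additional term $3{\cal V}M$ in $S_0$ can be absorbed in $\mu$. Every mode that has an inverse Gaussian on the classical cut thus acquires the corresponding damped Gaussian. At a given lapse, this applies to all multipoles with $k>u$.

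\subsubsection{Semiclassical limit}

We now assume (\ref{free}) and let $\hbar\to0$ at fixed $G$, $\Lambda$, $\kappa$ and $q_1$. The stationary point $u=0$ is a real solution that begins at $\eta=-\infty$ in a de Sitter phase. Its Bunch--Davies mode is the solution of (\ref{w}) with
\begin{equation}\label{wB}
 w_{\rm B}\sim\beta_0^{-1/4}\exp\left(ik\int\sqrt{\beta_0}\,\dd\eta\right)\qquad(q\to0)\,.
\end{equation}
Its data at $q_1$ define $R_{\rm B}=\Pi_{\rm B}/h_{\rm B}$. By (\ref{ImR}), ${\rm Im}R_{\rm B}=k^3q_1/|w_{\rm B}'+pw_{\rm B}|^2>0$.

{\em For every Schwartz function $\chi$ on ${\mathbb R}^d$,}
\begin{equation}\label{Main2}
 \int\chi(\xi)\frac{\Psi(\sqrt\hbar\,\xi)}{\Psi(0)}\,\dd^d\xi
 =\int\chi(\xi)\exp\Bigl(\frac i2\sum_jR_{j,{\rm B}}\xi_j^2\Bigr)\dd^d\xi+O(\hbar^{1/24})\,,
\end{equation}
{\em uniformly for all $\delta\le\delta_0$ with $L\le\hbar^{-1/40}$.} This range includes fixed $\delta$ as well as the Planckian scaling $\delta\propto\sqrt{G\hbar}$.

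The derivation uses the behavior of the regular mode near the stationary point. Appendix~\ref{a:modes} shows that, for small $uL$ and in a suitable normalization,
\begin{equation}\label{WKB}
 (h,\Pi)|_{q_1}={\rm Re}\left(e^{ikI/u}(h_{\rm B},\Pi_{\rm B})\right)+O(uL)\,,
\end{equation}
where
\begin{equation}\label{I}
 I=\int_{y_s}^\infty\frac{\sqrt{b(1-y_s/y)}}{2y\sqrt{1+Ay}}\,\dd y\,,\qquad
 y_s=\frac{2\delta^2}{b^2}\,,\qquad c\le I\le CL\,.
\end{equation}

We expand $\chi$ in products of normalized Hermite functions. Odd ones do not contribute. For even ones, the generating function of Hermite polynomials gives
\begin{equation}
 \int\phi_{2m}(\xi)e^{iR\xi^2/2}\dd\xi=\pi^{1/4}\frac{\sqrt{(2m)!}}{2^mm!}(1+z)^{1/2}z^m\,,\qquad z=\frac{1+iR}{1-iR}\,.
\end{equation}
The numerical factor is bounded, and the Hermite coefficients of $\chi$ decay faster than any power. It is therefore enough to treat
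\begin{equation}\label{J}
 J=\int_0^\infty fe^{iS_0/\hbar}{\cal G}(z(u))\,\dd u\,,\qquad
 {\cal G}(z)=\prod_j(1+z_j)^{1/2}z_j^{m_j}\,,
\end{equation}
with error constants that grow at most polynomially in the $m_j$. All constants below have this property. At real lapse, $z_j=e^{-2i\vartheta_j}$. We split the integral at $u_1=\hbar^{1/5}$.

For $u>u_1$ we integrate by parts, using
\[
 e^{iS_0/\hbar}\dd M=\frac{\hbar}{3i{\cal V}u^2}\,\dd e^{iS_0/\hbar}\,.
\]
The function $\mu/u^2$ vanishes at infinity, where $M\sim q_1/2u$. Its supremum and total variation are $O(u_1^{-2})$. Each factor of ${\cal G}$ is bounded and absolutely continuous on the circle, with variation $O(1+m_j)$ per turn. By (\ref{var}), ${\cal G}(z(u))$ has total variation $O(L/u_1)$. This range, including all its poles, therefore contributes
\begin{equation}\label{err1}
 O(\hbar L/u_1^3)=O(L\hbar^{2/5})\,.
\end{equation}

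For $u<u_1$ we replace $z=(h+i\Pi)/(h-i\Pi)$ by the value $\hat z$ that follows from the leading term of (\ref{WKB}):
\begin{equation}\label{zhat}
 1+\hat z=\frac{2(h_{\rm B}+\rho\bar h_{\rm B})}{h_{\rm B}-i\Pi_{\rm B}+\rho(\bar h_{\rm B}-i\bar\Pi_{\rm B})}\,,\qquad\rho=e^{-2ikI/u}\,.
\end{equation}
The leading vector in (\ref{WKB}) is bounded away from zero because ${\rm Im}(\bar h_{\rm B}\Pi_{\rm B})=1/k$. Hence $|z-\hat z|\le CuL$. The roots $\sqrt{1+z}$ and $\sqrt{1+\hat z}$ both lie in the sector $|\arg|\le\pi/4$, so that
\[
 \left|\sqrt{1+z}-\sqrt{1+\hat z}\right|\le|z-\hat z|\,|1+\hat z|^{-1/2}\,.
\]
The last factor is periodic in $1/u$, with bounded period and bounded mean. The replacement thus changes $J$ by
\begin{equation}\label{err2}
 O(Lu_1^2)=O(L\hbar^{2/5})\,.
\end{equation}

Since ${\rm Im}R_{\rm B}>0$, the denominator in (\ref{zhat}) has no zero for $|\rho|\le1$. Each factor of ${\cal G}(\hat z)$ is then a product of two functions of $\rho$. One is $(1+\rho\bar h_{\rm B}/h_{\rm B})^{1/2}$, whose Taylor coefficients are $O(n^{-3/2})$. The other is holomorphic on the closed disk with derivative $O(1+m)$. The moduli of its coefficients sum to $O(1+m)$, by Parseval's identity and the Cauchy--Schwarz inequality. Thus
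\begin{equation}
 {\cal G}(\hat z)=\sum_{n_j\ge0}{\cal G}_n\exp\Bigl(-\frac{2iI}u\sum_jn_jk_j\Bigr)\,,\qquad
 \sum_n|{\cal G}_n|\le C\prod_j(1+m_j)\,.
\end{equation}
The constant term is ${\cal G}(z_{\rm B})$, where $z_{\rm B}$ is the value of $z$ at $R_{\rm B}$.

A term with $n\ne0$ has the total phase $\psi=S_0/\hbar-2I\sum_jn_jk_j/u$. Because no $n_j$ is negative, different modes cannot cancel in the sum. Both parts of $\psi$ are concave, and (\ref{cubic}) gives
\begin{equation}
 -\frac{\dd^2\psi}{\dd u^2}\ge c\left(\frac u\hbar+\frac1{u^3}\right)\ge c\,\hbar^{-3/4}\,.
\end{equation}
Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that $|\dd^2\psi/\dd u^2|\ge\lambda$ on an interval implies
\[
 \left|\int fe^{i\psi}\dd u\right|\le8\lambda^{-1/2}\left(\sup|f|+\int|\dd f|\right).
\]
Each of these integrals is therefore $O(\hbar^{3/8})$, uniformly in $n$, and so is their weighted sum.

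In the constant term we restore the range $u>u_1$, using (\ref{err1}) for ${\cal G}=1$. Since $L\hbar^{2/5}\le\hbar^{3/8}$, we arrive at
\begin{equation}
 J={\cal G}(z_{\rm B})\Psi(0)+O(\hbar^{3/8})\,.
\end{equation}
Finally, stationary phase at the cubic endpoint (\ref{cubic}) gives
\begin{equation}
 |\Psi(0)|=|f(0)|\,\Gamma(4/3)\left(A\hbar/{\cal V}\right)^{1/3}(1+o(1))\,.
\end{equation}
As $3/8-1/3=1/24$, this proves (\ref{Main2}).

\subsubsection{The resulting state}

The Fock states built on the Gaussian in (\ref{Main2}) are Schwartz functions. The amplitude for any fixed nonzero set of graviton numbers, divided by the vacuum amplitude, therefore tends to zero. This holds for every $q_1$ and every $k$, including modes far outside the Hubble radius.

For $\kappa=\kappa_0q$ the state is elementary. With $H^2=\Lambda/3-\kappa_0$, we have $A=H^2(1-\delta^2H^2)$, $b=1-2\delta^2H^2$ and $w_{\rm B}\propto e^{ik\sqrt b\,\eta}$. Then
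\begin{equation}
 R_{\rm B}=-\frac{k^2q_1}{\sqrt{Aq_1}+ik\sqrt b}\,,
\end{equation}
and the limiting Gaussian has the variance
\begin{equation}
 \frac{\hbar}{2\,{\rm Im}R_{\rm B}}
 =\frac{\hbar H^2}{2k^3}\,\frac{1-\delta^2H^2}{\sqrt{1-2\delta^2H^2}}+\frac{\hbar\sqrt b}{2kq_1}\,.
\end{equation}
It is scale invariant at late times. For $\kappa_0=0$ and $\delta\to0$, $R_{\rm B}$ becomes $R_+$ of (\ref{Rpm}) at $u=0$. The classical contour gives $R_-$ for the same boundary conditions.

\section{Conclusions}

Dynamical signature change does more than remove the imaginary part of the mode action. The Euclidean phase reflects each mode with a phase that depends rapidly on the lapse. The integrand is a bounded holomorphic function of the reflection coefficient, so its average over this phase is its value without reflection. That value is a damped Gaussian. In barrier-free models, a real action integrated over real lapses thus produces the Bunch--Davies state from the conditions of zero initial size and finite action.

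The scope of these results is limited in three ways. First, they concern finitely many linear modes in the off-shell model of \cite{BB}. Back-reaction and the fluctuation determinant of the modes, including their zero-point energy, are omitted. Secondly, (\ref{Main2}) is a statement about amplitudes for fixed states, and the rate we have proved is slow. We do not claim convergence in norm, which would involve graviton numbers that grow as $\hbar\to0$. Thirdly, in the presence of a barrier we have obtained the damped integrand (\ref{Main1}), but not a Gaussian wave function. There is then no real stationary point, and Appendix~\ref{a:barrier} shows that the tunneling saddle of the classical barrier is not stabilized.

\begin{appendix}

\section{Modes near the stationary point}
\label{a:modes}

Here we derive (\ref{WKB}), assuming (\ref{free}). All estimates are uniform in $\delta\le\delta_0$. Let $q_s=y_su^2$ and $q_m=u^{2/3}$. We will often use that $p^2$ lies between two constant multiples of $q+u^2$.

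We need two theorems from \cite{Olver}. If $\beta>0$, (\ref{w}) has solutions
\[
 w=\beta^{-1/4}\exp\left(\pm ik\int\sqrt\beta\,\dd\eta\right)(1+\varepsilon)\,,
\]
where $|\varepsilon|$ and $|\varepsilon'|/(k\sqrt\beta)$ are at most $e^{{\cal E}/k}-1$, with
\begin{equation}
 {\cal E}=\int\left|\beta^{-1/4}(\beta^{-1/4})''-\beta^{-1/2}U\right|\dd\eta
\end{equation}
integrated from the initial point (Chapter~6). On a compact interval containing a simple turning point, two solutions are approximated by the Airy functions Ai and Bi. The errors, relative to the envelopes of these functions, are of the order of the inverse large parameter (Chapter~11).

{\em Turning point.} For small $u$ we have $\beta<0$ at all $q\le q_s/2$. In the variable $u\eta$, the interval $q_s/2\le q\le2q_s$ has a length bounded above and below. On it, $U=O(u^2)$, and $\beta=b(1-q_s/q)+O(u^2)$ together with its derivatives in this variable. We thus have a simple turning point with large parameter $k/u$.

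At the left end, (\ref{quadrant}) and (\ref{hw}) imply $w'/w>-p\ge-Cu$. The Ai and Bi solutions have $w'/w=\pm k\sqrt{|\beta|}+O(u)$, respectively. The Bi part of the regular mode is therefore at most $1+O(u)$ times its Ai part at this point. At the right end, it is smaller by a factor $O(e^{-c/u})$. After normalization,
\begin{equation}\label{cos}
 w=\beta^{-1/4}\cos(k\Phi-\pi/4)+O(u)\,,\qquad
 w'=-k\beta^{1/4}\sin(k\Phi-\pi/4)+O(u)
\end{equation}
at $q=2q_s$. Here $\Phi=\int\sqrt\beta\,\dd\eta$ starts at the zero of $\beta$.

{\em Oscillatory range.} On $[2q_s,q_m]$ we have $\beta\ge b/4$. Both $q\partial_q\beta$ and $(q\partial_q)^2\beta$ are $O(q+q_s/q)$. With $\partial_\eta=2pq\partial_q$, it follows that $\beta'=O(u)$, while $\beta''$ and $U$ are $O(u^2+q^2)$. Hence
\begin{equation}
 {\cal E}\le C\int_{2q_s}^{q_m}\frac{u^2+q^2}{q\sqrt{q+u^2}}\,\dd q=O(uL+q_m^{3/2})=O(uL)\,.
\end{equation}
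Equation (\ref{cos}) thus holds at $q_m$ with errors $O(uL)$. For $u=0$, the same estimate on $(0,q]$ gives ${\cal E}=O(q^{3/2})$. This proves that the mode (\ref{wB}) exists, with relative error $O(q^{3/2})$. It also shows that the fundamental matrix for $(w,w')$ at $u=0$ and its inverse are bounded on $(0,q_1]$.

{\em Phase.} Write $\Phi(q_m)=\int_0^{q_m}P(q,u)\dd q$ with $P=\sqrt{\max(\beta,0)}/(2qp)$. Let $\tilde P$ be the same function with $W$ replaced by $Aq$, and $\beta_0$ and $\Delta$ by $b$. Substituting $q=u^2y$ shows that $\int_0^\infty\tilde P\dd q=I/u$. Subtracting the tail,
\begin{equation}
 \int_0^{q_m}\tilde P\,\dd q=\frac Iu-\sqrt{\frac b{Aq_m}}+O(u^2q_m^{-3/2})\,.
\end{equation}

Let $D=P-\tilde P$ and $q_c=\max(2q_s,u^2)$. On $[q_s/2,2q_s]$, the two versions of $\beta$ have simple zeros and differ by $O(u^2)$, and the two versions of $p$ have a relative difference $O(u^2)$. This interval has conformal duration $O(1/u)$ and contributes $O(u)$ to $\int|D|\dd q$. For $q\ge2q_s$ we have $D=O(q^{-1/2})$, and the same bound holds at $u=0$. The integrals of $|D(q,u)|$ and $|D(q,0)|$ over $[0,q_c]$ are therefore both $O(u)$.

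On $[q_c,q_m]$, $q^{3/2}P$ is a smooth function $T(q,e)$ of $q$ and $e=u^2/q$, with bounded derivatives. Then
\[
 q^{3/2}\bigl(D(q,u)-D(q,0)\bigr)=T(q,e)-T(0,e)-T(q,0)+T(0,0)=O(qe)=O(u^2)\,,
\]
so that $D(q,u)-D(q,0)$ again integrates to $O(u)$. Altogether,
\begin{equation}
 \Phi(q_m)=\frac Iu+\Phi_0(q_m)+O(u)\,,\qquad
 \Phi_0(q)=-\sqrt{\frac b{Aq}}+\int_0^qD(\tilde q,0)\,\dd\tilde q\,.
\end{equation}
Since $\dd\Phi_0=\sqrt{\beta_0}\,\dd\eta$ at $u=0$, we may fix the phase in (\ref{wB}) to be $k\Phi_0-\pi/4$. At $q_m$ we then have
\[
 (w,w')={\rm Re}\left(e^{ikI/u}(w_{\rm B},w_{\rm B}')\right)+O(uL)\,.
\]

{\em Late times.} On $[q_m,q_1]$, the first-order system for $(w,w')$ in the variable $q$ differs from the one at $u=0$ by coefficients of size $O(u^2q^{-5/2})$. Their integral is $O(u^2q_m^{-3/2})=O(u)$. Gronwall's inequality carries the last relation to $q_1$, where $p=\sqrt W+O(u^2)$. Equation (\ref{hw}) then yields (\ref{WKB}).

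\section{Complex saddle points in the presence of a barrier}
\label{a:barrier}

Suppose that $\Lambda q/3-\kappa$ is negative on $(0,q_t)$, has a simple zero at $q_t$, and is positive on $(q_t,q_1]$. Only on-shell equations are used here, so the classical $\kappa=1$ is allowed. A saddle point has $\dd\tau=\dd q/(2\sqrt W)$. Under the barrier, $\dd\tau=\pm i\,\dd\sigma$ with $\dd\sigma=\dd q/(2\sqrt{|W|})$. The upper sign gives the tunneling saddle, with ${\rm Im}M>0$, and the lower sign the Hartle--Hawking saddle.

On shell, $\beta=\beta_0=1-2s$. This exceeds one under the barrier, where $s<0$. Dynamical signature change is thus absent from the saddle. Equations (\ref{system}) imply
\begin{equation}
 \frac{\dd}{\dd\sigma}{\rm Im}(\bar h\Pi)=\mp\left(\frac{\beta_0|\Pi|^2}{q^2}+k^2|h|^2\right),
\end{equation}
while ${\rm Im}(\bar h\Pi)$ is conserved for $q>q_t$. A regular mode has $h\Pi\to0$ at $q=0$, so that only the final boundary contributes to (\ref{Sk}). For any such mode,
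\begin{equation}
 {\rm Im}R=\mp\frac1{|h(q_1)|^2}\int_{q=0}^{q_t}\left(\frac{\beta_0|\Pi|^2}{q^2}+k^2|h|^2\right)\dd\sigma\,.
\end{equation}
For every multipole and every $\delta\le\delta_0$, the regular mode therefore has an inverse Gaussian on the tunneling saddle and a damped one on the Hartle--Hawking saddle. This is compatible with (\ref{Main1}), which bounds $|\Psi(h)|$ but not its ratio to the exponentially small $|\Psi(0)|$.

\end{appendix}

\end{document}
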